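\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\prodasm}[1]{\mathcal{A}[#1]}
\newcommand{\termasm}[1]{\mathcal{A}_{\Box}[#1]}

\begin{document}

\title{The tile assembly model is intrinsically universal\\ at scale $\Theta(n\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal scale factor for intrinsic universality in the abstract Tile Assembly Model (aTAM). Doty, Lutz, Patitz, Schweller, Summers, and Woods gave one tile set that simulates every tile assembly system with $g$ glues at scale $O(g^4\log g)$, and they asked for a smaller scale or a nontrivial lower bound. We show that the optimal scale is $\Theta(n\log n)$ for systems with $n$ tile types and $\Theta(g^4)$ for systems with $g$ glues. More generally, if the universal tile set may have $u$ tile types, the optimal scale is
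\[
\Theta\!\left(1+\frac{n\log(4g^4/n)}{\log u}\right)
\]
for all feasible $n$ and $g$ and all $u$ above an absolute constant.

The upper bound comes from a new universal tile set, in which every supertile is the same finite message-passing network. The lower bound comes from a splicing lemma showing that a cut of width $k$ in a planar assembly conveys only $O(k)$ bits, even when the order of tile attachments is taken into account.
\end{abstract}

\section{Introduction}

DNA nanotechnology, which goes back to Seeman~\cite{Seeman}, builds structures by designing molecules that find their own places. Its standard mathematical model is the \emph{abstract Tile Assembly Model} (aTAM) of Winfree~\cite{Winfree} and Rothemund and Winfree~\cite{RW}. In this model square tiles with glues on their sides attach one at a time to a growing seed. A tile may attach wherever its matching glues have total strength at least the temperature.

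Doty, Lutz, Patitz, Schweller, Summers, and Woods~\cite{IU} proved that the aTAM is \emph{intrinsically universal}. One tile set, given a suitable seed, reproduces the growth of any system $\calT$, with an $m\times m$ supertile standing for each tile of $\calT$. The cost of universality is the \emph{scale factor} $m$. Their construction has $m=O(g^4\log g)$ when $\calT$ has $g$ glues, which is $O(n^4\log n)$ in terms of the number $n$ of tile types. They asked whether it can be decreased, and whether a nontrivial lower bound can be proved.

This paper answers both questions with matching bounds.

Write $\Phi(n,g)=n\log(4g^4/n)$, with logarithms to base 2. This is roughly the number of bits needed to name $n$ of the $g^4$ possible tile types. We construct a tile set that, at temperature 2, simulates every system at scale $O(\Phi(n,g))$, whatever its seed and temperature. We prove that no tile set does better in the worst case, for any feasible $n$ and $g$. We also show that allowing the universal tile set $u$ tile types saves a factor of $\Theta(\log u)$, until the scale becomes constant.

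As in~\cite{IU}, a description of $\calT$, its \emph{genome}, is copied from supertile to supertile. To reach the optimal scale, the genome must be compressed, and all the work of a supertile must fit in a square whose side is linear in the compressed length. We obtain this from a protocol that is described and verified as a fixed network of wires and gates, and only afterwards translated into tiles.

The lower bound says that the cost of copying the genome cannot be avoided. Counting seeds does not show this, because a supertile has room for $\Theta(m^2)$ bits. We therefore force the information through a cut of width $O(m)$. The order in which tiles arrive at such a cut could conceivably carry $\Theta(m\log m)$ bits. We show that in the plane only $O(m)$ of them matter.

We end with related work and the sources of our ideas. Intrinsic universality was first proved for a restricted class of systems~\cite{STACS}. It fails at temperature 1~\cite{Coop,MW}, for directed simulators of directed systems~\cite{HPR}, and for the two-handed model taken over all temperatures~\cite{TwoHAM}. It holds for the class of ``standard'' systems~\cite{BHP}, and in three dimensions, where Hader, Koch, Patitz, and Sharp~\cite{HKPS} achieve scale $O(n^2\log(n\tau))$ for simulated temperature $\tau$. We know of no earlier improvement on the scale of~\cite{IU} for the full planar model. From~\cite{IU} we take the genome, the use of competition for a single position, and the test of two opposite glues by one probe facing a set of probes. We do not use its frames or its crawler protocol. Zig-zag computation and counters are standard~\cite{Winfree,RW}, and a tournament among candidate tiles appears in~\cite{HKPS}.

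Our splicing lemma sharpens the window movie lemma of Meunier, Patitz, Summers, Theyssier, Winslow, and Woods~\cite{Coop}, which distinguishes factorially many behaviors at a cut and would lose a logarithmic factor here. Furcy, Summers, and Wendlandt~\cite{FSW} used planarity to reduce that count for paths at temperature 1. In a different setting, Bonamy, Kowalik, Nederlof, Pilipczuk, Soca{\l}a, and Wrochna~\cite{BKNPSW} proved that digraphs drawn in a disk induce only $2^{O(k)}$ reachability relations on $k$ boundary vertices. Their theorem suggested our lemma and could be used to prove it with another constant. We give a direct proof using level curves.

\section{Abstract Tile Assembly Model}

A \emph{glue} consists of a label and a nonnegative integer \emph{strength}. A \emph{tile type} $t$ is an assignment of a glue $t(d)$ to each side $d\in\{N,E,S,W\}$. An \emph{assembly} over a finite set $T$ of tile types is a partial function $\alpha:\Z^2\dashrightarrow T$ whose domain, its \emph{shape}, is nonempty and connected. We write $\alpha\sqsubseteq\beta$ if $\beta$ extends $\alpha$. Adjacent tiles with equal abutting glues are bound with the strength of that glue. An assembly is \emph{$\tau$-stable} if every cut of it has total strength at least $\tau$.

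A \emph{tile assembly system} (TAS) $\calT=(T,\sigma,\tau)$ has a tile set $T$, a \emph{temperature} $\tau\in\Z^+$, and a finite $\tau$-stable \emph{seed} $\sigma$. A tile can \emph{attach} at an empty position if it binds there with total strength at least $\tau$. We write $\alpha\to\beta$ if $\beta$ is the limit of a finite or infinite sequence of attachments to $\alpha$. The set $\prodasm{\calT}$ of \emph{producible} assemblies consists of all $\alpha$ with $\sigma\to\alpha$. The set $\termasm{\calT}$ consists of those that are \emph{terminal}, meaning that nothing can attach. The system is \emph{directed} if it has just one terminal assembly. We use the standard facts that $\to$ is transitive and that every producible assembly grows into a terminal one.

If $T$ has $n$ tile types and uses $g$ glues, counting those of strength 0, then $g/4\le n\le g^4$. We call such pairs of positive integers \emph{feasible}. The function $\Phi(n,g)$ increases with $g$, and it increases with $n$ for $n\le g^4$. Hence for feasible pairs
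\begin{equation}\label{eq:phi}
(g/4)\log(16g^3)\le\Phi(n,g)\le 2g^4
\qquad\text{and}\qquad \Phi(n,g)\ge 2n .
\end{equation}

\section{Main result}

We use the now standard definition of simulation from~\cite{Coop}, which corrects a quantifier in the definition of~\cite{IU}.

An \emph{$m$-block}, or \emph{supertile}, over a tile set $S$ is a partial function from $\{0,\dots,m-1\}^2$ to $S$. A partial function $R$ from $m$-blocks to $T$ is a \emph{valid representation} if $R(\gamma')=R(\gamma)$ whenever $R(\gamma)$ is defined and $\gamma\sqsubseteq\gamma'$. Cutting an assembly $\alpha'$ over $S$ into $m$-blocks and applying $R$ to each gives a partial function $R^*(\alpha'):\Z^2\dashrightarrow T$. We say that $\alpha'$ \emph{maps cleanly} if every nonempty block is at a position where $R^*(\alpha')$ is defined, or shares a side with such a position.

A TAS $\calS$ \emph{simulates} $\calT$ \emph{at scale $m$} if there is a valid representation $R$ on $m$-blocks with the following properties.
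\begin{enumerate}
\item \emph{Equivalent productions.} $R^*(\prodasm{\calS})=\prodasm{\calT}$, $R^*(\termasm{\calS})=\termasm{\calT}$, and every member of $\prodasm{\calS}$ maps cleanly.
\item \emph{$\calT$ follows $\calS$.} If $\alpha'\to\beta'$ in $\prodasm{\calS}$, then $R^*(\alpha')\to R^*(\beta')$.
\item \emph{$\calS$ models $\calT$.} For each $\alpha\in\prodasm{\calT}$ there is a nonempty set $\Pi\subseteq\prodasm{\calS}$ of assemblies representing $\alpha$ such that, whenever $\alpha\to\beta$,
\begin{enumerate}
\item every member of $\Pi$ can grow into an assembly representing $\beta$, and
\item every producible $\alpha''$ that represents $\alpha$ and can grow into an assembly representing $\beta$ satisfies $\alpha'\to\alpha''$ for some $\alpha'\in\Pi$.
\end{enumerate}
\end{enumerate}
A tile set $U$ is \emph{intrinsically universal} at temperature $\tau'$ if from each TAS $\calT$ one can compute a scale, a representation, and a seed $\sigma_\calT$ with which $(U,\sigma_\calT,\tau')$ simulates $\calT$.

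\begin{theorem}\label{thm:main}
There are absolute constants $u_0\ge2$ and $c_1,c_2>0$ such that the following hold for every $u\ge u_0$.
\begin{enumerate}
\item[(a)] Some tile set with at most $u$ tile types is intrinsically universal at temperature $2$ and simulates every TAS with $n$ tile types and $g$ glues at a scale of at most $c_2(1+\Phi(n,g)/\log u)$.
\item[(b)] Let $U$ be any tile set with at most $u$ tile types, let $\tau'$ be any temperature, and let $(n,g)$ be feasible. There is a TAS with at most $n$ tile types and at most $g$ glues that no TAS $(U,\sigma',\tau')$ simulates at a scale below $c_1(1+\Phi(n,g)/\log u)$. It has temperature $1$ and a single seed tile.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
The best worst-case scale attainable by a fixed intrinsically universal tile set is $\Theta(n\log n)$ for systems with $n$ tile types, and $\Theta(g^4)$ for systems with $g$ glues. The lower bound $\Omega(n\log n)$ holds even for directed temperature-$1$ systems with a finite terminal assembly.
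\end{corollary}

Sections~\ref{sec:high}--\ref{sec:table} prove part (a), first for one fixed tile set and then, in Section~\ref{sec:packing}, for all $u$. In these sections $\calT=(T,\sigma,\tau)$ is the simulated system and $\Phi=\Phi(n,g)$. Section~\ref{sec:lower} proves part (b) and the corollary. We make no attempt to optimize constants.

\section{High-level description of construction}\label{sec:high}

\subsection{The problem of opposite sides}

A supertile receives glues from some of its neighbors, and it never learns whether the others will send anything. Once the glues it has received can bind a tile, it must choose one and inform the remaining neighbors. The main obstacle, identified in~\cite{IU}, is planarity. If the north and south sides connect in order to compare their glues, they separate the west side from the east side. They may therefore connect only when their glues do bind a tile.

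\subsection{Basic protocol}

Our supertile has three kinds of components. A \emph{door} on each side holds a competition between the neighbor's glue, which tries to enter, and a chosen tile, which tries to leave. The \emph{core}, in the center, combines glues from adjacent sides and selects one candidate tile. Two \emph{sluices} compare the two pairs of opposite glues. Each sluice lies between a door and the core. If its two glues bind a tile, it can announce that tile in both directions. Otherwise it lets messages pass.

The core and the sluices never coordinate their choices, and they do not need to. A supertile commits to a tile only when that tile wins a door, or when all four neighbors have entered. Two different choices can reach the doors only after three neighbors have entered, and then only one door is left to be won.

\section{Supertile layout}\label{sec:layout}

\subsection{Messages}

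Identify $N,E,S,W$ with $0,1,2,3$ modulo 4. Put $\ell=\lceil\log 2g\rceil$ and number the glues by $\ell$-bit strings. The \emph{code} of a tile type is the concatenation of its four glue numbers.

A \emph{report} is a partial function $\rho$ from sides to glues. A tile type $t\in T$ \emph{fits} $\rho$ if the glues $t(d)$ with $t(d)=\rho(d)$ have total strength at least $\tau$. A report is \emph{sufficient} if some tile type fits it. For a sufficient $\rho$ and a string $p\in\{0,1\}^{4\ell}$, let $F(\rho,p)$ be the tile type with code $p$ if there is one and it fits $\rho$. Otherwise let it be the fitting tile type with the least code.

A \emph{proposal} is a message naming a tile type. To \emph{test} a report $\rho$ is to pass it on unchanged if it is insufficient, and otherwise to guess $p$ nondeterministically and pass on the proposal $F(\rho,p)$.

Let $a$ be a report for the single side $N$ or $W$, and $b$ a report for the opposite side. They \emph{match} if some tile type has both glues on those sides and the two strengths sum to at least $\tau$. If $a$ and $b$ are both insufficient, they match exactly when $a\cup b$ is sufficient.

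\subsection{Networks}\label{sec:networks}

A \emph{network} is a finite set of gates connected by directed wires and drawn in the plane. Wires may cross each other but do not pass through gates. At most one message is ever \emph{sent} on a wire, and it may later be \emph{delivered}. There are five kinds of gates.
\begin{itemize}
\item A \emph{fork} copies its input to two or three outputs.
\item A \emph{program} computes on its input, and then either sends a result or stops.
\item A \emph{join} waits for both of its inputs and sends the pair.
\item A \emph{race} has two inputs and two outputs, alternating around it. Once an input is delivered, it selects one delivered input, the \emph{winner}, and sends it on both outputs. A \emph{merge} is a race with one output unused.
\item A \emph{gap} has a top input for a report $a$, a bottom input for an opposite report $b$, and an input and an output on both its left and its right. If matching $a$ and $b$ are delivered, it \emph{signals} on both outputs. A message delivered on the left is sent on the right, and vice versa, except that either message may be lost if both arrive. A gap has a precondition: a message delivered on the left or right must include reports $a,b$ that do not match, and no other reports may ever reach the top and bottom.
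\end{itemize}
The wires at the left and right of a gap are \emph{thin}. Messages on all other wires carry the genome along with them.

A \emph{run} is any sequence of sendings and deliveries allowed by these rules. It is \emph{finished} if every gate has done what the rules require and every message sent has been delivered, with one exception. If messages are sent on two wires that cross, then either or both may remain undelivered.

\subsection{The network of a supertile}

The next two lemmas are proved in Sections~\ref{sec:core} and~\ref{sec:sluice}. In both, an input and an output on the same side may be placed in either order.

\begin{lemma}\label{lem:core}
There is a network, the \emph{core}, with an input and an output on each of four sides. Each input accepts a proposal or a report for that single side. The core has a distinguished race, whose winner is a proposal called the \emph{decision}. If $I$ is the set of sides that receive an input, the following hold.
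\begin{enumerate}
\item[(i)] Every output equals the decision. The decision is an input, or it is $F(\rho,p)$ for a union $\rho$ of input reports on two or more cyclically consecutive sides.
\item[(ii)] A finished run has a decision if some input is a proposal. It also has one if the inputs are reports on two or more cyclically consecutive sides and their union is sufficient.
\item[(iii)] In a finished run, the decision, if there is one, is output on every side outside $I$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sluice}
There is a network, the \emph{sluice}, with top and bottom inputs for opposite reports $a,b$, and with an input and an output for reports or proposals on both its left and its right. It makes at most one guess $p$. The following hold, and also hold with left and right exchanged.
\begin{enumerate}
\item[(i)] A message leaving on the right is the one that entered on the left, or else matching $a,b$ have entered and it is the proposal $F(a\cup b,p)$.
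\item[(ii)] Suppose that in a finished run nothing enters on the right, and that a message enters on the left or matching $a,b$ enter. Then a message leaves on the right.
\end{enumerate}
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.72,>=stealth,font=\scriptsize,
  box/.style={draw,fill=white,inner sep=3pt}]
\draw[dotted] (-4.2,-4.2) rectangle (4.2,4.2);
\draw[double,double distance=2pt] (0,-4.2)--(0,4.2);
\draw[double,double distance=2pt] (-4.2,0)--(4.2,0);
\node[box,minimum size=9mm] at (0,0) {core};
\node[box] at (0,3.6) {door};
\node[box] at (0,-3.6) {door};
\node[box,rotate=90] at (3.6,0) {door};
\node[box,rotate=90] at (-3.6,0) {door};
\node[box,minimum size=5mm] (E) at (2.3,0) {$\Sigma_E$};
\node[box,minimum size=5mm] (S) at (0,-1.7) {$\Sigma_S$};
\draw[->] (0.06,2.7)--(2.3,2.7)--(E);
\draw[->] (0.06,-2.7)--(2.3,-2.7)--(E);
\draw[->] (-2,-0.06)--(-2,-1.7)--(S);
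\draw[->] (1.25,-0.06)--(1.25,-1.7)--(S);
\begin{scope}[xshift=9.8cm]
\draw[very thick] (0,3.5) node[above] {$a$} -- (0,-3.5) node[below] {$b$};
\draw[very thick] (0,1)--(1.7,1)--(1.7,-1)--(0,-1);
\node[box,minimum width=10mm,minimum height=6mm] (A) at (0,2.2) {shunt};
\node[box,minimum width=10mm,minimum height=6mm] (B) at (0,-2.2) {shunt};
\node[box] (G) at (0,0) {gap};
\node[box] (J) at (1.7,0) {joins};
\node[box] (M) at (3.6,0) {merges};
\draw[->] (-3.7,2.4)--(-0.72,2.4);
\draw[->] (-0.72,2)--(-2.7,2)--(-2.7,-2.4)--(-0.72,-2.4);
\draw[->] (-0.72,-2)--(-1.7,-2)--(-1.7,0)--(G);
\draw[->] (G)--(J);
\draw[->] (J)--(M);
\draw[->] (A)--(3.6,2.2)--(M);
\draw[->] (B)--(3.6,-2.2)--(M);
\draw[->] (M)--(5.1,0);
\end{scope}
\end{tikzpicture}
\caption{Left: a supertile with its sluices $\Sigma_E$ and $\Sigma_S$. Double lines are lanes and arrows are taps. Right: the part of a sluice that moves messages from left to right.}
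\label{fig:network}
\end{figure}

The whole network is shown in Figure~\ref{fig:network}. For each side $d$, a \emph{lane} consisting of an inward wire and an outward wire connects the core to a door.

The \emph{door} on side $d$ is a race between the report arriving from the neighboring supertile and the proposal arriving on the outward wire. If the report wins, the door is \emph{open}. The report is then tested and the result is sent inward. If a proposal $t$ wins, the door is \emph{closed by $t$}, and the report $\{d+2\mapsto t(d)\}$ is sent to the neighbor. A race offers its winner on both of its sides, so a door can be drawn without crossings for either order of its two inner wires and either order of its two outer wires. We place the outer wires so that they line up with those of the neighbor.

A sluice $\Sigma_E$ is inserted in the east lane, and a rotated sluice $\Sigma_S$ in the south lane. Each inward wire has one \emph{tap}, a fork whose extra branch keeps reports and discards proposals. The north and south taps supply $a$ and $b$ to $\Sigma_E$. The west and east taps supply $a$ and $b$ to $\Sigma_S$. The south tap lies between its door and $\Sigma_S$, while the east tap lies between $\Sigma_E$ and the core. In each lane we put the inward wire on the side toward which its tap leaves. With these choices, \emph{no wires cross outside the core and the sluices}.

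\subsection{From the network to tiles}

Reports pass between supertiles as rows of glues, called \emph{words}. A \emph{local growth} is a block obtained by presenting incoming reports on some sides of an empty block and attaching tiles inside that block at temperature 2. The next lemma is proved in Sections~\ref{sec:tiles} and~\ref{sec:table}.

\begin{lemma}\label{lem:tiles}
There are a fixed tile set and, for each $\calT$, a computable scale $m=O(\Phi)$ and encoding of reports as words, with the following properties.
\begin{enumerate}
\item[(i)] The positive glues of each tile type are divided into \emph{inputs}, of total strength exactly $2$, and \emph{outputs}. An output glue can bind only to an input glue.
\item[(ii)] A local growth carries out a run of the network, and the winning message of each race can be read from its tiles. All guesses are possible. If no more tiles can attach in the block, the run is finished.
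\item[(iii)] The only output glues on the boundary of a block are those of its outgoing words. No tile can use such a word before it is complete.
\item[(iv)] If two local growths agree wherever both are defined, their union is a local growth.
\end{enumerate}
\end{lemma}

\section{Correctness of construction}\label{sec:correct}

\subsection{One supertile}

Consider a run of the network. Let $A$ be the set of open doors and $\rho_A$ the union of the reports that opened them. Reports move only inward, and a report that enters the core on side $d$ comes from door $d$.

\begin{lemma}\label{lem:safe}
Every proposal is $F(\rho,p)$ for a guess $p$ and a sufficient $\rho\subseteq\rho_A$, and hence fits $\rho_A$. All closed doors are closed by the same tile type.
\end{lemma}

\begin{proof}
The first statement follows from the definition of a test and part (i) of Lemmas~\ref{lem:core} and~\ref{lem:sluice}. For the second, suppose that at least two doors are closed. If neither sluice has received matching reports, then every outward message is the decision of the core. Otherwise some sluice has received matching $a,b$. They come from two opposite open doors, and these are the only open doors. The tests at these doors produced no proposal, since $a$ and $b$ reached the taps. The other sluice receives nothing from its taps, and the core receives no reports on consecutive sides. So every proposal that reaches a door is the one proposal $F(a\cup b,p)$.
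\end{proof}

Say that the run has \emph{value} $t$ if a door is closed by $t$, or if all four doors are open and the core has decision $t$. These two cases exclude each other. By Lemma~\ref{lem:safe}, a run has at most one value, and that value fits $\rho_A$. It keeps its value when it is extended.

\begin{lemma}\label{lem:live}
In a finished run with $\rho_A$ sufficient, the core has a decision and every door outside $A$ is closed. In particular the run has a value.
\end{lemma}

\begin{proof}
Let $I$ be the set of sides on which the core receives an input. Suppose that there is no decision. Then nothing enters a sluice from its inner side, so $A\subseteq I$ by Lemma~\ref{lem:sluice}(ii). By Lemma~\ref{lem:core}(ii) all inputs of the core are reports. Hence $I=A$, and each of these reports was found insufficient at its door. It follows that $|A|\ge2$. By Lemma~\ref{lem:core}(ii) again, the sides in $A$ are not consecutive, so $A$ is an opposite pair. Its two reports match, and both passed their taps on the way to the core. The sluice that they supply therefore sends a message to the core. That sluice is on a lane outside $A$, which contradicts $I=A$.

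So there is a decision. Let $d\notin A$. Nothing is sent inward from door $d$. If $d\notin I$, the core outputs the decision on lane $d$, and a proposal reaches the door, by Lemma~\ref{lem:sluice}(ii) if the lane has a sluice. If $d\in I$, then lane $d$ has a sluice, which has received matching reports by Lemma~\ref{lem:sluice}(i). By Lemma~\ref{lem:sluice}(ii) it sends a proposal to the door. In both cases the race at the door has a winner, and the door is not open, so it is closed.
\end{proof}

\subsection{The seed and the representation}

To form $\sigma_\calT$, replace each tile $t$ of $\sigma$ by a full $m\times m$ \emph{seed block} that presents the four words it would send if all its doors were closed by $t$. Every edge between two tiles of $\sigma_\calT$ carries a new strength-2 glue $\star$, except for the edges reserved for words. All remaining glues have strength 0. This seed is 2-stable and uses a fixed finite set of additional tile types. Let $U$ be the resulting tile set and let $\calU=(U,\sigma_\calT,2)$.

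Every exposed positive glue of the seed is an output. By Lemma~\ref{lem:tiles}(i) and induction, every tile attaches by exactly its inputs, only outputs are ever exposed, and no seed tile type ever attaches. By Lemma~\ref{lem:tiles}(iii), every non-seed block of a producible assembly is therefore a local growth.

Put $R(\gamma)=t$ if $\gamma$ is a seed block for $t$ or contains a local growth with value $t$. A seed block contains no nonempty local growth, and its words determine $t$. Two local growths contained in one block cannot have different values, because their union is a local growth by Lemma~\ref{lem:tiles}(iv). Thus $R$ is well defined and valid. Both $R$ and $\sigma_\calT$ are computable. Call a block \emph{resolved} if $R$ is defined on it.

\subsection{The simulation}

\paragraph{$\calT$ follows $\calU$.}
A block sends words only when it is resolved, and these words report the glues of its value. When an attachment resolves a block, its value fits the reports it has received. That tile can therefore attach at the corresponding position in $\calT$. Since $R^*(\sigma_\calT)=\sigma$, it follows that $\calT$ follows $\calU$ and that $R^*(\prodasm{\calU})\subseteq\prodasm{\calT}$. The first tile of a non-seed block attaches to a word of a resolved neighbor, so producible assemblies map cleanly.

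\paragraph{$\calU$ models $\calT$.}
Let $\Pi(\alpha)$ consist of the producible assemblies that represent $\alpha$ and in which all unresolved blocks are empty. Take any producible $\alpha''$ representing $\alpha$. No tile of a resolved block of $\alpha''$ takes an input from an unresolved block. Omitting all attachments in unresolved blocks therefore produces some $\alpha'\in\Pi(\alpha)$. Performing the omitted attachments afterwards shows that $\alpha'\to\alpha''$. This proves condition 3(b).

Now let $\alpha'\in\Pi(\alpha)$, and let $\beta$ arise from $\alpha$ by attaching $t$ at a position $z$. Choose a minimal set $B$ of sides on which $t$ binds with total strength at least $\tau$. Grow each neighboring block in a direction of $B$ until nothing more can attach inside it. Each of them then presents its word to block $z$. This is clear for a seed block. For any other, the door facing $z$ is not open, because block $z$ is empty, so it is closed by Lemma~\ref{lem:live}.

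Next grow block $z$ as far as possible using only the words on the sides in $B$, and let every guess be the code of $t$. By minimality, no proper subset of these reports is sufficient. So no proposal appears before all doors in $B$ are open, and all of these doors do open. Every proposal equals $t$. By Lemma~\ref{lem:live} the block resolves to $t$, and we have reached a member of $\Pi(\beta)$.

Repeating this step, and taking limits for infinite sequences, proves condition 3(a). Starting from $\sigma_\calT\in\Pi(\sigma)$, it also shows that every $\Pi(\alpha)$ is nonempty. Hence $R^*(\prodasm{\calU})=\prodasm{\calT}$.

\paragraph{Terminal assemblies.}
Let $\alpha'\in\termasm{\calU}$, and suppose that a tile can attach to $R^*(\alpha')$ at $z$. The runs of all non-seed blocks are finished. Block $z$ is unresolved, so it has no closed door and sends no word. By Lemma~\ref{lem:live}, every resolved neighbor has sent it a word, and each of these words opens a door. Their union is sufficient, so block $z$ is resolved by Lemma~\ref{lem:live}, a contradiction. Conversely, given $\alpha\in\termasm{\calT}$, grow any producible assembly representing it into a terminal one. The result still represents $\alpha$, because $\calT$ follows $\calU$.

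\medskip
Thus $\calU$ simulates $\calT$. It remains to prove Lemmas~\ref{lem:core}, \ref{lem:sluice}, and~\ref{lem:tiles}.

\section{The core}\label{sec:core}

The core has four \emph{spokes} running from its inputs toward its center. The spokes pass through three identical rounds.

In one round, the message on spoke $d$ is forked three ways. The middle copy continues only if it is a proposal. The two outer copies continue only if they are reports. They go to two joins, one between spokes $d-1$ and $d$ and one between spokes $d$ and $d+1$. The join between $d$ and $d+1$ feeds a program that tests the union of its two reports. The result is merged with the middle copy of spoke $d$ to give the next message on that spoke. At most one input of this merge is ever used.

After the third round, reports are discarded. Spokes $N$ and $E$ are merged, spokes $S$ and $W$ are merged, and the two results enter the distinguished race. So far no wires cross.

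Say that a wire \emph{belongs to $d$} if it is part of spoke $d$, carries an outer copy from spoke $d$, or carries a result from a join between $d$ and $d+1$. By induction on the rounds, no message is sent on such a wire unless $d\in I$.

One output of the distinguished race lies between spokes $E$ and $S$, and the other lies between spokes $W$ and $N$. Fork each into two \emph{return wires}, one for each adjacent spoke. The return wire for $d$ runs outward close to spoke $d$ and ends at output $d$, crossing the spoke if the prescribed order requires it. It crosses only wires that belong to $d$.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
A report on spoke $d$ after round $i$ is the union of the input reports on sides $d,\dots,d+i$. This gives (i). If $d\notin I$, the return wire for $d$ crosses only unused wires, which gives (iii).

For (ii), consider a finished run without a decision. No return wire is used, so every message is delivered. A proposal on any spoke would pass through the remaining rounds and lead to a decision. Hence there is none, and in particular every input is a report. Suppose that $I=\{d,\dots,d+j\}$ with $1\le j\le3$. By induction on $i\le j$, spokes $d,\dots,d+j-i$ carry reports after round $i$. So in round $j$ the union of all the inputs is tested and remains a report. It is therefore insufficient.
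\end{proof}

\section{Sluices}\label{sec:sluice}

A message crossing a sluice first tries to intercept $a$ before $a$ reaches the gap. If that fails, it tries to intercept $b$. If both attempts fail, it has learned both reports, and so it knows whether it may enter the gap.

\subsection{Shunts}

One attempt is made by a \emph{shunt}. In clockwise order, its ports are a main input, a through output, a main output, a fallback output, and a side input. The side message is forked, and one copy races with the main message. The winner is forked to three programs. If the side message won, the first program sends it to the through output. If the main message won, the second sends it to the main output, and the third sends it to a join with the other copy of the side message. This join feeds the fallback output. No wires cross inside a shunt.

Thus either the side message goes through and the main message is dropped, or the main message continues. In the latter case the side message, whenever it arrives, leaves by the fallback together with a copy of the main message.

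\subsection{Sluice layout}

A gap is placed in the center. The report $a$ enters at the top, and a program appends a guess $p$ to it. It then descends as the main message of two shunts, one with its side input on the left and one with its side input on the right. After that it is forked into a left copy, a right copy, and the top input of the gap. The report $b$ rises from the bottom in the same way, without a guess. The wires described so far form the \emph{spine}.

The \emph{rightward wires} are as follows; see Figure~\ref{fig:network}. They use the two shunts whose side inputs are on the left.
\begin{itemize}
\item In the left half, the input of the sluice goes to the side input of the upper shunt. Its fallback goes to the side input of the lower shunt. The fallback of the lower shunt goes to a program, which now holds the message together with $a$ and $b$. The program stops if they match, and otherwise feeds the left input of the gap.
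\item In the right half, the output of the gap is joined with the right copy of $a$, which supplies the genome, and then with the right copy of $b$. A program sends $F(a\cup b,p)$ if the gap signaled, and otherwise sends the message that crossed the gap. This wire and the two through outputs are merged into the right output of the sluice.
\end{itemize}
These wires cross neither each other nor the spine. The \emph{leftward wires} are defined symmetrically, using the other two shunts.

The spine is a tree that divides the sluice into two halves. The copies of $a$ and $b$ end at different joins, so they do not disconnect either half. We can therefore draw both families of wires, for any prescribed order of the ports, so that every crossing is between a leftward wire and a rightward wire.

\begin{proof}[Proof of Lemma~\ref{lem:sluice}]
The programs in front of the gap enforce its precondition, and (i) is immediate. For (ii), suppose that nothing enters on the right. Then no leftward wire in the right half is used. So every message on the spine or in the right half is delivered, and the shunts with side inputs on the right pass their main messages.

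If the gap signals, then $a$ and $b$ have reached it, their right copies reach the joins, and a message leaves on the right.

Suppose that it does not signal. Then no leftward wire is used anywhere, and every message is delivered. A message must have entered on the left, since otherwise matching $a,b$ would have reached the gap. If this message wins at a shunt, a message leaves on the right. If it loses at both, then $a$ and $b$ reach the gap. They do not match, because the gap does not signal. So the message crosses the gap, is joined with the two copies, and leaves on the right.
\end{proof}

\section{Wires, gates, and probes}\label{sec:tiles}

Let $\Gamma$ be the genome, a string of length at least $2^\ell$ defined in Section~\ref{sec:table}. For a large absolute constant $C$, put
\[
h=C\ell,\qquad w=\max\{|\Gamma|,\ 10h(2^\ell+1)\}.
\]
Thin wires have width $h$ and all other wires have width $w$.

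\subsection{Strips}

A \emph{word} is a row of output glues. Each holds one symbol from a fixed alphabet with several tracks, and the two ends are marked. The word is \emph{live} if one end glue has strength 2 and the others have strength 1. It is \emph{dormant} if all have strength 1.

The first $h$ positions hold a fixed number of fields, one per track. These contain the reports, proposals, and guesses of the message, and a \emph{header} listing $\ell$, $h$, $w$, and the lengths of the finitely many straight pieces in the layout. A word of width $w$ also holds $\Gamma$.

A \emph{strip} is a rectangle that grows on a live word in the usual zig-zag order. The first tile of each row attaches by one strength-2 input from the previous row. Every other tile has two strength-1 inputs, one from the previous row and one from its predecessor in its own row. The first row copies the word, so the second row starts only after the whole word has been read.

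Each row can carry a finite state along its direction of growth. We also let each tile pass to the next row both its own symbol and that of its predecessor. Since the next row grows in the opposite direction, each of its tiles can then see the old symbols at its own position and at both adjacent positions. In particular, a row can shift any track by one position in either direction.

Each strip in the layout has its own glues, apart from those of the words that it receives and presents. The strength-2 glue of a word that it presents is always on its last row. At any time there is only one position at which a given strip can be extended. If a foreign tile occupies that position, the strip stops permanently. Thus \emph{a collision can stop a strip, but cannot cause a wrong tile to attach}.

We use four kinds of strips.
\begin{itemize}
\item A \emph{segment} copies its word for a prescribed number of rows, measured by a binary counter~\cite{RW} that is initialized from a field.
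\item A \emph{square} keeps two extra copies of its word and shifts them in opposite directions by one position per row. The end tiles of successive rows then hold successive symbols, and the arrival of the end marks identifies the last row. So a square can present its word on any of its other three sides. Squares implement forks and turns. A wire is a sequence of segments and turns.
\item A \emph{program} is a segment that also runs a fixed nondeterministic multitape Turing machine, whose tapes fit in its width, for $O(w)$ steps. Each tape is kept as two stacks on two tracks, with their tops at one end of the word. A step reads the tops and shifts the tracks, and takes $O(1)$ rows. The last row presents the result, which may be a thin word, or presents nothing.
\item A \emph{join} grows on two words placed side by side. One is dormant, and the other is live at its outer end. The first row can be completed only when both are present. The strip then moves the contents onto separate tracks of one word of width $w$, in $O(w)$ rows.
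\end{itemize}

\subsection{Latches and races}

A \emph{latch} is a square that presents its word, dormant, on both of its lateral sides. On its front it has a \emph{contact glue} in a designated column second from an end, and strength-1 guide glues in the other columns.

Suppose that a \emph{contact tile} for this latch attaches to the contact glue. It starts two chains of tiles along the front, each tile binding to its predecessor and to a guide glue. Each chain extends one position past its corner, using a strength-2 bond. Its last tile cooperates with the end of the dormant word there to place the first tile of a strip. So the latch releases its word on both sides if its contact tile attaches, and otherwise releases nothing.

A race consists of two latches facing each other across one empty row. Their contact glues are different, have strength 2, and face the same position. Only one contact tile can occupy that position, and it selects the winner. On each side, the strips released by the two latches are led to the same output position and present words with the same glue alphabet. These two routes overlap, but only one of them ever grows.

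\subsection{Probes and gaps}\label{sec:gap}

A gap uses columns $0,\dots,w-1$ and rows $-w,\dots,w$, together with one program above them and one below; see Figure~\ref{fig:gap}. For $0\le j<2^\ell$, \emph{slot $j$} consists of the $h$ columns starting at $x_j=10h(j+1)$. The left and right outputs occupy rows $1,\dots,h$. The left and right inputs occupy rows $3h+1,\dots,4h$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8,>=stealth,font=\small]
\fill[gray!35] (0,1.8) rectangle (10.8,2.4);
\fill[gray!35] (0,-1.8) rectangle (10.8,-2.4);
\node at (5.4,2.1) {$a$};
\node at (5.4,-2.1) {$b$};
\fill[gray!70] (6.5,1.8) rectangle (6.8,0.08);
\foreach \x in {1.5,4,9} {\fill[gray!70] (\x,-1.8) rectangle ++(0.3,1.72);}
\draw[dotted] (0,0) node[left] {row $0$} -- (10.8,0);
\draw[->,line width=1.6pt] (0,1.1)--(5.9,1.1)--(5.9,-0.8)--(7.4,-0.8)--(7.4,0.25)--(10.8,0.25);
\end{tikzpicture}
\caption{A thin message crossing a gap whose reports do not match.}
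\label{fig:gap}
\end{figure}

Let $i$ be the number of the glue in $a$, and let $J(b)$ be the set of glue numbers that would match $b$. The upper program presents one thin word, in slot $i$. It grows a \emph{probe} downward, consisting of a segment followed by a latch in rows $1,\dots,h$. The lower program presents a thin word in each slot $j\in J(b)$. Each of these grows a segment up to row $-1$.

Every probe has a strength-1 contact glue facing row 0 in the second column of its slot. The contact tile needs both the upper and the lower contact glue. It can therefore attach exactly when both reports have arrived and $i\in J(b)$. The latch then releases the signal, which travels in two segments along rows $1,\dots,h$ to the outputs. The upper program has written their lengths into the word. By the precondition, no side message is present to obstruct them.

A message entering on the left follows a thin wire with four turns. It goes east to the $h$ columns starting at $x_i-3h$, south to rows $-3h,\dots,-2h-1$, east to the $h$ columns starting at $x_i+3h$, north to rows $1,\dots,h$, and east to the right output. The program that feeds the gap knows $a$ and computes these lengths. The route meets slot $i$ only below row 0, and below row 0 it meets no other slot. By the precondition, $i\notin J(b)$. So the route avoids every probe that can ever grow, and no signal is released. The route from right to left is symmetric. These two routes can obstruct only each other, which the definition of a gap allows.

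\subsection{Assembling the network}

\begin{proof}[Proof of Lemma~\ref{lem:tiles}]
Section~\ref{sec:table} shows that all programs run in time $O(w)$, that all fields fit in $h$ bits, and that $w=O(\Phi)$. So each gate fits in a square of side $O(w)$.

The network is finite and independent of $\calT$. Redraw it with horizontal and vertical wires on a sufficiently fine fixed grid, keeping the same crossings and the same order of wires around each gate. Enlarge the grid by a large constant multiple of $w$, and replace the gates and wires by the pieces above. A fixed number of extra turns aligns each wire with its ports. Different gates and wires then occupy disjoint regions, except that two crossing wires overlap in the middle of two segments. The block has side $m=Kw$ for an absolute constant $K$. The list of strips does not depend on $\calT$, and their dimensions are determined by the words that they receive. Hence the tile set is fixed and finite.

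Property (i) holds for all the tiles described. For (ii), regard a message as sent when the strength-2 glue of its word appears at the start of a wire, and as delivered when the complete word appears at the end. An unused wire contains no tiles. We have seen that each gate sends only what its rule allows, and that it can keep growing until it has done what its rule requires. A used wire can be stopped only by another used wire that crosses it. So a growth that cannot be extended is a finished run. The contact tile of a race identifies the winning latch, whose first row spells the winning message. A guess is a free choice among tile types at the same position.

For (iii), put the strength-2 glue of each outgoing word on the last tile placed in that word. Which end this is depends only on the layout. For (iv), note that an incoming word is read only by the first row of one strip, starting from that end. If two local growths agree, then on each side one of these two partial rows extends the other, and the incoming word of the longer row serves for both. With these incoming words, perform the attachments of the first growth and then the remaining attachments of the second.
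\end{proof}

\section{The tile lookup table}\label{sec:table}

\subsection{Table structure}

We store $T$ as a binary trie, written in depth-first order. The nodes are all prefixes of codes of tile types, together with all strings of length at most $\ell$. The leaf of a tile type $t$ has a 16-bit label. It records, for each set of sides, whether the glues of $t$ on those sides have total strength at least $\tau$. No other information about strengths or the temperature is needed.

The \emph{tour} of the trie lists the moves of a depth-first traversal (down by 0, down by 1, or up) and the labels as they are met. The genome $\Gamma$ consists of two tours, one for codes written in the order $N,E,S,W$ and one for the order $W,N,E,S$.

\begin{lemma}\label{lem:table}
The genome has length $O(\Phi)$. In time $O(|\Gamma|)$, a fixed multitape Turing machine can decide whether a report is sufficient, compute $F(\rho,p)$, and compute the characteristic vector of $J(b)$.
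\end{lemma}

\begin{proof}
At depth $j>\ell$ a trie has at most $\min\{2^j,n\}$ nodes. So it has at most
\[
2^{\ell+1}+2n+n(4\ell-\lfloor\log n\rfloor)\ \le\ 8g+9n+\Phi
\]
nodes in all, since $2^\ell<4g$. This is $O(\Phi)$ by~\eqref{eq:phi}, and the tour has a constant number of symbols per node.

For a lookup, write $\rho$ on a tape as a pattern of length $4\ell$. Each position is marked with its side, and absent sides hold a symbol that agrees with neither bit. Scan the tour, keeping the head of this tape at the current depth. Keep the current prefix on a stack. With each stack entry store the set of sides on which the prefix has disagreed with the pattern, and whether it is a prefix of $p$. Each move of the tour takes constant time. At a labeled leaf, the top entry and the label tell whether the tile type fits $\rho$ and whether its code is $p$. One scan checks $p$, and a second stops at the first fitting tile type, if there is one.

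For $J(b)$, scan the tour in which the side opposite to $b$ comes first. It visits every $j\in\{0,1\}^\ell$ in order. We have $j\in J(b)$ exactly when some leaf below $j$ agrees with $b$ and its label accepts the two opposite sides.
\end{proof}

\subsection{Scale}

Apart from lookups, programs only copy fields, guess $4\ell$ bits, count positions, and compute the lengths in Section~\ref{sec:gap}. Writing the thin words of a gap takes $O(h)$ steps per slot. Computing $x_i$ by repeated addition takes $O(2^\ell h)$ steps. So every program runs in time $O(w)$, with tapes that fit in its strip. The constants here do not depend on $C$, and hence neither does $K$.

By~\eqref{eq:phi} and Lemma~\ref{lem:table}, $m=Kw=O(C\,2^{4\ell})$. We can therefore fix $C$ so that $m<2^{h}$ for all $\ell\ge1$, and then every length fits in a field. Finally $2^\ell\ell=O(\Phi)$ by~\eqref{eq:phi}, so
\[
m=O(|\Gamma|+2^\ell\ell)=O(\Phi).
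\]
This completes the construction of a fixed universal tile set with scale $O(\Phi)$.

\subsection{Larger universal tile sets}\label{sec:packing}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
It suffices to give, for each integer $\kappa\ge1$, a universal tile set with $2^{O(\kappa)}$ tile types and scale $O(1+\Phi/\kappa)$, with absolute constants. We keep the network and let each glue of a word hold $\kappa$ consecutive symbols. Put
\[
h=C\lceil\ell/\kappa\rceil,\qquad w=\max\{\lceil|\Gamma|/\kappa\rceil,\ 10h(s+1)\},
\]
where $s$ is the number of slots, specified below. Fields still hold at least $C\ell$ bits.

Each program takes $O(\kappa w)$ steps on unpacked tapes, on which we mark the boundaries between groups of $\kappa$ symbols. We use the linear speed-up of Hartmanis and Stearns~\cite{HS}. To simulate $\kappa$ steps, a machine reads the three packed cells around each head into its finite control and then rewrites them. This takes $O(1)$ steps and $2^{O(\kappa)}$ states and symbols, and it preserves all nondeterministic choices. So every strip has $O(w)$ rows and $2^{O(\kappa)}$ tile types, and again $m=O(w)$.

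If $\kappa\le\ell$, take $s=2^\ell$ and make no other change. Then $w=O((|\Gamma|+2^\ell\ell)/\kappa)=O(\Phi/\kappa)$.

If $\kappa>\ell$, then $h=C$. Take $s=\lceil2^\ell/\kappa\rceil$ and let each slot serve $\kappa$ consecutive glue numbers. The upper probe grows in the slot serving $i$, and its contact glue names the place of $i$ in that slot. A lower probe grows in every slot, and its contact glue names the set of places in that slot that belong to $J(b)$. There is a contact tile type for each place and each set containing it, at most $\kappa2^\kappa$ in all. As before, a contact tile can attach exactly when $i\in J(b)$.

A side message can no longer pass below the upper probe. However, a thin word now has only $O(\kappa)$ bits, so a single glue can hold all of it. We replace the part of the route in rows $0$ and below by a path of single tiles along row 0. The descending strip collects its word in its last row. The path has constant length and strength-2 bonds, and its last $h$ tiles present the word upward again. Row 0 is free because the precondition excludes a contact tile. This uses $2^{O(\kappa)}$ further tile types, and $w=O(1+\Phi/\kappa)$.

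Lemma~\ref{lem:tiles} holds for both versions with the new scale, so Section~\ref{sec:correct} applies to both. The universal tile set is the disjoint union of the two versions, and the seed selects between them.
\end{proof}

\section{The lower bound}\label{sec:lower}

Fix a nonempty tile set $U$ and a temperature $\tau'$.

\subsection{Splicing in the plane}

Write $\alpha^-$ and $\alpha^+$ for the parts of an assembly $\alpha$ in the half-planes $x<0$ and $x\ge0$. A finite sequence of attachments over $U$ has a \emph{window of width $k$} if its seed lies in $x<0$ and its result has no tile in columns $-1$ and $0$ outside rows $1,\dots,k$. Different sequences may have different seeds.

\begin{lemma}\label{lem:splice}
For $k\ge3$, the sequences with a window of width $k$ can be divided into at most $\bigl(128(|U|+1)^2\bigr)^k$ classes with the following property. If two sequences in one class have results $\alpha$ and $\beta$, then $\alpha^-\cup\beta^+$ is producible from the seed of the first.
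\end{lemma}

\begin{proof}
Consider one sequence. Call the points $(0,1),\dots,(0,k)$ \emph{terminals}. Choose a rectangle $D$ with integer corners and left side on $x=0$ that contains the terminals and all tile positions with $x\ge0$. Give the occupied positions distinct integer times $f$, numbering the seed first and the other tiles in order of attachment. Give the empty lattice points of $D$ distinct later times. Cut each unit square of $D$ into two triangles, and extend $f$ linearly over each triangle.

For a non-integer $\theta$, the level set $f=\theta$ in $D$ is a disjoint union of closed polygonal curves and \emph{arcs} with both ends on the boundary of $D$. An arc cuts $D$ into two parts. Call the part in which $f>\theta$ near the arc its \emph{late side}, and the other its \emph{early side}. For terminals $v,v'$, write $v\succ v'$ if some arc has $v$ on its late side and $v'$ on its early side. This relation has two properties.
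\begin{enumerate}
\item[(1)] \emph{If $f(v)>f(v')$, then $v\succ v'$.} Choose $\theta$ between these values and walk along the boundary from $v$ to $v'$. The walk crosses level $\theta$ downward once more than it crosses upward. So it crosses some arc from the late side to the early side more often than in the reverse direction. This arc shows that $v\succ v'$.
\item[(2)] \emph{If $f$ increases along a lattice path in $D$ from $v$ to $v'$, then $v\not\succ v'$.} Such a path can cross an arc only from its early side to its late side.
\end{enumerate}

We next count the possible relations $\succ$. The terminals cut the boundary of $D$ into $k$ intervals. Direct each arc so that its late side is on its left. Form a digraph on the intervals, with an edge between two distinct intervals whenever some arc runs from the first to the second. This digraph determines $\succ$. Distinct arcs are disjoint, even when their levels differ, so no two edges have four distinct, alternating ends. The underlying graph is therefore contained in a triangulation of a $k$-gon. There are fewer than $4^k$ triangulations. Each has fewer than $2k$ edges, and each edge is absent, present in one of two directions, or present in both. So there are at most $64^k$ relations $\succ$.

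The class of the sequence records $\succ$, the contents of the $2k$ window positions in columns $-1$ and $0$, and, for each row in which both positions are occupied, which was occupied first. This gives at most $64^k(|U|+1)^{2k}2^k$ classes.

Take two sequences in one class, with results $\alpha,\beta$ and times $f_\alpha,f_\beta$. Direct each edge between adjacent tiles of $\alpha^-\cup\beta^+$ from the earlier tile to the later one. Use $f_\alpha$ in the left half-plane and $f_\beta$ in the right. On edges between the half-planes the two orders agree.

Suppose that there is a directed cycle. It must visit both half-planes. Each maximal part of it in the right half-plane is a path from a terminal $v$ to a terminal $v'$ along which $f_\beta$ increases. By (2) for the second sequence, $v\not\succ v'$. By (1) for the first, $f_\alpha(v)\le f_\alpha(v')$. Along every other edge of the cycle $f_\alpha$ strictly increases. This is a contradiction.

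So the tiles have a topological order. No edge goes from a non-seed tile to a tile of the first seed, so we may put that seed first. When any other tile is reached, all the neighbors that preceded it in its own sequence are present, with the same types. It can therefore attach.
\end{proof}

\subsection{From shapes to scale}

The representation function may depend on the simulated system, so we distinguish systems only by their shapes. A \emph{coarse edge} is the set of five lattice points on the segment between two adjacent points of $(4\Z)^2$. Its midpoint is at distance at least 2 from every other coarse edge. A shape is \emph{coarse} if it is a union of coarse edges.

Call a TAS \emph{narrow} if its seed is one tile at the origin, its terminal shapes are coarse, and the only positions with $x\le3$ that it ever occupies are $(0,0),\dots,(3,0)$. Call two systems \emph{distinguishable} if one of them produces a finite coarse shape that is contained in no terminal shape of the other.

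\begin{lemma}\label{lem:count}
Suppose that each of $N$ pairwise distinguishable narrow systems is simulated by some TAS $(U,\sigma',\tau')$ at a scale of at most $M$. Then $M\ge\log N/(28\log(|U|+1))$, provided that each system has one finite coarse shape that serves in all of its comparisons.
\end{lemma}

\begin{proof}
Let $Z_i$ be the shape chosen for the $i$th system $\calT_i$, and let $\calS_i$ simulate $\calT_i$ at scale $m_i$. Choose a producible assembly $\alpha_i$ of $\calS_i$ representing an assembly with shape $Z_i$. It is finite because it maps cleanly. Fix a sequence that produces it.

Cut between block columns 1 and 2. Some producible assembly represents the seed of $\calT_i$, so by clean mapping the seed of $\calS_i$ is to the left of the cut. For the same reason, tiles next to the cut lie in block rows $-1,0,1$. After a translation, the sequence thus has a window of width $3m_i$.

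Suppose that two sequences, for $i\ne j$, have the same scale and the same class. By Lemma~\ref{lem:splice}, $\alpha_i^-\cup\alpha_j^+$ is producible in $\calS_i$. It represents a producible assembly of $\calT_i$, whose shape is contained in a terminal shape $Z$. The midpoint of each coarse edge of $Z_j$ has $x\ge2$, and its block in $\alpha_j$ is nonempty, since a valid representation defined on the empty block would be defined on every block. By clean mapping, that midpoint is within distance 1 of $Z$. Since $Z$ is coarse, it contains the whole edge. Hence $Z_j\subseteq Z$. The same holds with $i$ and $j$ exchanged, contradicting the hypothesis.

So all $N$ pairs of a scale and a class are different, and
\[
N\le M\bigl(128(|U|+1)^2\bigr)^{3M}\le(|U|+1)^{28M}.\qedhere
\]
\end{proof}

\subsection{Hard systems}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Every scale is at least 1, so it suffices to prove the bound $\Omega(\Phi(n,g)/\log u)$. For bounded $g$ this is trivial, by~\eqref{eq:phi}. Assume that $g\ge1600$, and put $q=\lfloor\min\{n,g\}/200\rfloor$. Then $q\ge2$ and $q\ge g/1600$.

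For $X\subseteq\{2,\dots,q+1\}^4$ we define a system $\calT_X$ at temperature 1. It has the following tile types. The glues that link them have strength 1 and are distinct except as stated. All other sides have one common glue of strength 0.
\begin{itemize}
\item The seed starts a \emph{backbone} that grows east forever, by a cycle of $P=4(2q+4)$ tile types.
\item At each positive multiple of $P$, the backbone starts a \emph{stem}, a northward chain of $4(q+1)$ tile types. Let $z_y$ be the glue between heights $y-1$ and $y$.
\item There are three \emph{arms}. Each is a chain of $4(q+2)$ tile types, of which the first $4(q+1)$ go straight and the last four form a hook. One arm goes west and hooks north, one goes east and hooks north, and one goes north and hooks east. Entering an arm at a later glue shortens its straight part.
\item For each $(a,b,c,d)\in X$ there is a \emph{junction} with south glue $z_{4a}$. Its west, east, and north glues enter the three arms so that their straight parts have $4b$, $4c$, and $4d$ tiles.
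\end{itemize}
The system has $24q+45\le100q\le g$ glues. It has the same number of tile types other than junctions, which is at most $n/2$.

In a terminal assembly, each stem either is bare or ends in a junction $\xi\in X$ with its three arms. Call the latter shape $Y(\xi)$, including its foot on the backbone. The shapes on different stems are disjoint, and $\calT_X$ is narrow. No $Y(\xi)$ is contained in a bare stem. Moreover, $Y(\xi)\subseteq Y(\xi')$ only if $\xi=\xi'$, because the height of the west arm determines $a$ and the three hooks then determine $b,c,d$.

For $\calT_X$ choose the finite coarse shape in which the first $|X|$ stems display the shapes $Y(\xi)$ for all $\xi\in X$. If it is contained in a terminal shape of $\calT_{X'}$, then $X\subseteq X'$. So these shapes satisfy the hypothesis of Lemma~\ref{lem:count}.

Take all sets $X$ of size $r=\lfloor\min\{n,q^4\}/2\rfloor$. The resulting systems have at most $n$ tile types. Since $n\le g^4=O(q^4)$, we have $r=\Omega(n)$. Also $q^4/r\ge\max\{2,\,2q^4/n\}$, so $\log(q^4/r)=\Omega(\log(4g^4/n))$. The number $N$ of systems therefore satisfies
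\[
\log N=\log\binom{q^4}{r}\ge r\log\frac{q^4}{r}=\Omega(\Phi(n,g)),
\]
and Lemma~\ref{lem:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bounds follow from $g\le4n$ and~\eqref{eq:phi}. Taking $n=g^4$ in Theorem~\ref{thm:main}(b) gives $\Omega(g^4)$.

For the last statement, put $q=\lfloor n/10\rfloor$ with $n$ large. For each $y\in\{1,\dots,q\}^q$, build a comb at temperature 1. Its backbone has distinct tile types at $(0,0),\dots,(4q,0)$. The tile at $(4j,0)$ enters a shared northward chain of $4q$ tile types so as to grow a tooth of length $4y_j$. These $q^q$ systems are narrow and directed, and each has $8q+1\le n$ tile types. Their terminal shapes are finite and pairwise different, so of any two, one is not contained in the other. Lemma~\ref{lem:count} gives scale $\Omega(q\log q)=\Omega(n\log n)$.
\end{proof}

The lower bounds use only the equality $R^*(\prodasm{\calS})=\prodasm{\calT}$ and clean mapping. They assume nothing about the dynamics of the simulation, or about the computability of its seed and representation.

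\end{document}
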